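\documentclass[twocolumn,prl]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ve}[1]{{\mathbf #1}}

\begin{document}

\title{Orientation of density waves in layered dipolar Fermi gases
with exact exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine analytically the orientation of the density-wave
  instability of tilted dipolar fermions in $N$ layers. Calculations
  with the Singwi-Tosi-Land-Sj\"olander (STLS) scheme predict that
  exchange produces a stripe phase modulated along the tilt for every
  finite $N\ge2$. We evaluate the first-order exchange kernel exactly
  for all wave vectors up to $2k_F$ and prove that, in the resulting
  theory, this phase needs at least three layers. For any spacing
  $d\ge1/k_F$, the instability of a bilayer is perpendicular to the
  tilt. The opposite STLS result comes from a violation of the
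  compressibility sum rule. For every finite $N\ge3$, a density wave
  along the tilt does occur when the dipoles are nearly in plane, and
  we obtain its threshold and period in closed form. In widely spaced
  stacks it unlocks into a new, oblique density wave.
\end{abstract}

\maketitle

Stripe order occurs in many layered
materials~\cite{gruner,kivelson}, and the direction of its modulation
is often the clearest sign of the mechanism behind it. In a solid,
however, the lattice already singles out certain directions. It is
therefore hard to tell whether the stacking of layers can select an
orientation by itself.

Dipolar Fermi gases allow one to ask this question without an in-plane
lattice~\cite{review}. Polar molecules have been cooled below the
Fermi temperature in two dimensions (2D)~\cite{valtolina} and can be
prepared in individually selected layers~\cite{tobias}. The only
in-plane anisotropy is then set by the tilt $\theta$ of the dipoles
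away from the normal. We measure the direction $\phi$ of a density
modulation from that of the tilt.

A single layer is predicted to form a $\phi=\pi/2$ stripe at small
tilt and to collapse at large
tilt~\cite{bruun,sieberer,parish}. Conserving Hartree-Fock studies of
several layers have treated $\theta=0$~\cite{babadi} or have fixed
$\phi=\pi/2$~\cite{block}. Using the Singwi-Tosi-Land-Sj\"olander
(STLS) scheme~\cite{stls}, Marchetti and Parish~\cite{marchetti} found
that a second layer turns the collapse into a $\phi=0$ stripe, with a
phase shift $2\theta$ between the layers. They also showed that an
exchange-only version of the scheme reproduces this phase. With that
version, Callegari \emph{et al.}~\cite{callegari} obtained $\phi=0$
for all the finite stacks they studied, and collapse for an infinite
one. A basic point has remained in dispute, however. Sun \emph{et
al.}~\cite{sun} assumed that the irreducible response is analytic at
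zero wave vector and concluded that even one layer orders before it
collapses. In STLS, the same limit depends on direction, and this was
interpreted as an anisotropic compressibility~\cite{parish}.

Here we replace the STLS estimate of exchange by the exact first-order
kernel, which satisfies the compressibility sum rule, and we solve the
$N$-layer eigenvalue problem. We show that the $\phi=0$ stripe is
never the first instability of a bilayer, but that it is the first
instability of every finite stack with $N\ge3$ as $\theta\to\pi/2$
(Table~\ref{tab:summary}). The reorientation proposed in
Ref.~\cite{marchetti} thus requires a third layer, and it can pass
through an oblique stripe. All results refer to the linear
instabilities of this exchange theory at zero temperature, with wave
vectors $q\le2k_F$.

\begin{table}[b]
\caption{First instability at large tilt, for $k_Fd\ge1$. The last
  column gives its wave vector as $\theta\to\pi/2$, with $y_c$ from
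  Eq.~\eqref{eq:yc}. For $N\ge3$, the orientations are listed in order
  of increasing tilt. We establish $\phi=\pi/2$ for $k_Fd\ge2$ and the
  oblique stripe for large $k_Fd$.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$ & STLS & exact exchange & $q_c/k_F$\\
\hline
1 & collapse & $\phi=\pi/2$ & $\frac{72\pi}{23}\cos^2\theta$\\[2pt]
2 & $\phi=0$ & $\phi=\pi/2$ & $\frac{144\pi}{23}\cos^2\theta$\\[2pt]
$\ge3$ & $\phi=0$ & $\pi/2$, oblique, $0$ & $y_c\cos\theta/k_Fd$
\end{tabular}
\end{ruledtabular}
\end{table}

We consider $N$ thin layers with spacing $d$. Each contains identical
fermions of mass $m$ and dipole moment $D$ at density $k_F^2/4\pi$.
The coupling is $U=mD^2k_F/\hbar^2$, and we set $\hbar=m=k_F=1$. We
take $d\ge1$ throughout, since interlayer bound states dominate at
smaller spacings~\cite{marchetti}. For a wave vector $\ve q=(q,\phi)$,
where $0\le\phi\le\pi/2$ by symmetry, we write
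\begin{gather*}
  a=\cos\theta,\quad b=\sin\theta\cos\phi,\quad \xi=a^2-b^2,\\
  \kappa=qd,\quad \rho=e^{-\kappa}.
\end{gather*}
The interaction between layers $j$ and $l$ is
$v_{jl}=V_0\delta_{jl}-2\pi UqM_{jl}$~\cite{fischer,li,callegari},
where $V_0$ is a contact term and
\begin{equation}
  M_{jj}=\xi,\quad M_{jl}=M_{lj}^*=(a+ib)^2\rho^{\,j-l}\quad(j>l).
\label{eq:M}
\end{equation}

The static response of an ideal layer is $-1/2\pi$ for all
$q\le2$~\cite{vignale}. Through first order in $U$, the inverse
response matrix is therefore
\begin{equation}
  -\chi^{-1}_{jl}(\ve q)=[2\pi+f_x(\ve q)]\,\delta_{jl}+v_{jl}(\ve q).
\label{eq:response}
\end{equation}
The kernel $f_x$ is the second derivative of the Fock energy with
respect to the density, and it corresponds to the local field factor
$G_{11}=-f_x/v_{11}$. There is no interlayer local field at this
order. The analogous kernel has long been studied for the 2D electron
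gas~\cite{czachor}, most recently by analytic
methods~\cite{dassarma}. We need a form that holds for an anisotropic
interaction and that can be bounded at all $q\le2$.

To obtain it, we apply a potential $2V\cos(\ve q\cdot\ve r)$ to an
ideal layer and expand the density matrix $\gamma=f(H)$, where $f$ is
the Fermi function. Let $\varepsilon_t=[(1-t)k^2+t|\ve k\pm\ve
q|^2]/2$. The first-order element between $\ve k$ and $\ve k\pm\ve q$
is $V\int_0^1dt\,f'(\varepsilon_t)$, and the second-order diagonal
element is $V^2\sum_\pm\int_0^1dt\,(1-t)f''(\varepsilon_t)$. At zero
temperature, each integrand is supported on a circle with center $\mp
t\ve q$ and radius
\begin{equation*}
  R_t=\sqrt{1-q^2t(1-t)} .
\end{equation*}
Between the points $\ve r\pm\ve s/2$, we thus find
\begin{align*}
  2\pi\gamma&=J_1(s)/s-2VA\cos(\ve q\cdot\ve r)-V^2sB,\\
  A&=\int_0^1\!dt\,e^{i(t-1/2)\ve q\cdot\ve s}J_0(R_ts),\\
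  B&=2\int_0^1\!dt\,(1-t)\cos(t\ve q\cdot\ve s)\frac{J_1(R_ts)}{R_t},
\end{align*}
apart from a second harmonic that averages to zero. The mean density
is unchanged. Equating the second-order part of the Fock energy
$-\frac12\int d\ve s\,v_{11}(\ve s)\overline{\gamma^2}$ to $\frac12
f_x\overline{\delta n^2}$, where bars denote averages over $\ve r$,
gives $f_x=-\int d\ve s\,v_{11}(\ve s)[A^2-J_1(s)B]$.

We now use the addition theorem, which states that $J_n(Rs)J_n(R's)$
is the average of $\cos(n\psi)J_0(s|R-R'e^{i\psi}|)$ over $\psi$. In
$A^2$ we call the two parameters $u$ and $u+t$. The integral over $\ve
s$ then gives
\begin{align}
  f_x&=-\mathcal E[\bar v],\nonumber\\
  \mathcal E[w]&=\Big\langle w(Q,\ell_u)-\frac{\cos\psi}{R_t}\,
  w(Q,\ell_0)\Big\rangle .
\label{eq:kernel}
\end{align}
Here $Q=tq$, $\ell_u=|R_{u+t}-R_ue^{i\psi}|$, and $\bar v(Q,\ell)$ is
the mean of $v_{11}(\ve p)$ over the circle with center $Q\hat{\ve q}$
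and radius $\ell$. The brackets denote a uniform average over
$0\le\psi\le\pi$ and over the triangle $t,u\ge0$, $t+u\le1$. Since
$\mathcal E[1]=1$, the contact term cancels from
Eq.~\eqref{eq:response}, as Pauli exclusion requires.

For dipoles we need two circular means: $g$, that of $p_\perp^2/p$,
and $h$, that of $(p_\parallel^2-p_\perp^2)/p$, with components taken
relative to $\ve q$. Expanding in
$\epsilon=\min(Q,\ell)/\max(Q,\ell)$ gives the hypergeometric series
\begin{align}
  g&=\frac{\ell^2}{2\max(Q,\ell)}
  F(\tfrac12,-\tfrac12;2;\epsilon^2),\nonumber\\
  h&=\begin{cases}
  (3Q^2/8\ell)\,F(\tfrac12,\tfrac12;3;\epsilon^2),&\ell\ge Q,\\
  Q\,F(\tfrac12,-\tfrac32;1;\epsilon^2),&\ell\le Q.
  \end{cases}
\label{eq:gh}
\end{align}
Both have continuous first derivatives at $\ell=Q$, and $\bar
v=V_0-2\pi U[(3a^2-1)g+\xi h]$. We define $X(q)=\mathcal E[g]$ and
$Y(q)=\mathcal E[h]$, and let $\lambda_N$ be the largest eigenvalue of
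$M$. The smallest eigenvalue of $-\chi^{-1}$ is then
$2\pi(1-U\Gamma_N)$, with
\begin{equation}
  \Gamma_N(\ve q)=(1-3a^2)X-\xi Y+q\lambda_N .
\label{eq:Gamma}
\end{equation}
The first instability occurs at the wave vector $\ve q_c$ that
maximizes $\Gamma_N$, and at $U_c=1/\Gamma_N(\ve q_c)$ if this is
positive.

Our results rest on three properties of the kernel, which we prove
after discussing their consequences. As $q\to0$,
\begin{equation}
  X=\frac{8}{3\pi}-\frac{23q^2}{144\pi}+o(q^2),\quad
  Y=\frac{q^2}{8\pi}+o(q^2),
\label{eq:small}
\end{equation}
and these expansions may be differentiated once. For all $0<q\le2$,
\begin{align}
  X&\le\frac{8}{3\pi}-\frac{q^2}{864},\label{eq:Xbound}\\
  Y&\le\min\Big(\frac{4q^2}{3\pi},\frac q3\Big)
  <q\tanh\frac\kappa2<q(1-\rho).\label{eq:Ybound}
\end{align}
For finite $N$, it follows that $\Gamma_N$ tends to
$\Gamma_0=8(1-3a^2)/3\pi$ as $q\to0$ from any direction. This is
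precisely the value required by the compressibility sum rule for the
first-order energy per particle,
$\frac14+\frac{16}{45\pi}U(3a^2-1)$~\cite{parish}. For in-plane
dipoles, the exchange terms decrease from $\Gamma_0$ by
$\alpha_xq_x^2+\alpha_yq_y^2$, where $x$ is the tilt direction and
\begin{equation*}
  \alpha_x=\frac{5}{144\pi},\qquad\alpha_y=\frac{23}{144\pi}.
\end{equation*}

We begin with the bilayer, for which $\lambda_2=\xi+\rho(a^2+b^2)$ and
\begin{multline}
  \Gamma_2=(1-3a^2)X+a^2[q(1+\rho)-Y]\\
  -b^2[q(1-\rho)-Y].
\label{eq:bilayer}
\end{multline}
Only $b$ depends on $\phi$, and the last bracket is positive by
Eq.~\eqref{eq:Ybound}. Hence \emph{at every nonzero tilt and every
$0<q\le2$, the bilayer is most unstable at $\phi=\pi/2$}. There
$M_{12}=a^2\rho$, so the layers are modulated in phase for
$\theta<\pi/2$. Along this direction $\Gamma_2=\Gamma_0+2a^2q+O(q^2)$,
so that $q_c\ne0$.

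An instability exists at least for $a^2\le2/3$, which includes all the
tilts at which Ref.~\cite{marchetti} reported a $\phi=0$ stripe. For
$a^2\le1/3$ this follows from the expansion just given, and otherwise
from $\Gamma_2\ge\Gamma_0+4a^2/3>0$ at $q=2$, $b=0$. As $a\to0$,
Eq.~\eqref{eq:Xbound} confines the maximum to $q=O(a^2)$, and
Eq.~\eqref{eq:small} gives
\begin{equation}
  q_c\simeq a^2/\alpha_y,\qquad
  U_c^{-1}-\Gamma_0\simeq a^4/\alpha_y ,
\label{eq:bilayerqc}
\end{equation}
for any fixed $d$. Setting $\rho=0$ shows that a single layer also
orders at $\phi=\pi/2$, with $q_c\simeq a^2/2\alpha_y$. This confirms
the conclusion of Ref.~\cite{sun} in the presence of exchange.

Equation~\eqref{eq:bilayer} also locates the origin of the STLS
result. The exchange-only STLS kernel is minus the mean of
$(1+p_\parallel/q)v_{11}(\ve p+\ve q)$, where $\ve p$ is the
difference of two random momenta in the Fermi disk. As $q\to0$ this
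mean becomes that of $\partial(p_\parallel v_{11})/\partial
p_\parallel$. The mean of $p$ is $128/45\pi$, and the angular averages
give factors $3/8$ for $X$ and $3/4$ for $Y$. Thus~\footnote{These
values reproduce the critical spacing $15\pi/32\simeq1.47$ found for
the infinite stack in Ref.~\cite{callegari}. At $\theta=\pi/2$ they
give $U_c=5\pi/16$, whereas $1.57$ is quoted there. Our results do not
depend on this comparison.}
\begin{equation}
  X^{\rm STLS}(0)=\frac{16}{15\pi},\qquad
  Y^{\rm STLS}(0)=\frac{32}{15\pi}.
\end{equation}
A positive $Y(0)$ reverses the sign of the last bracket in
Eq.~\eqref{eq:bilayer} at long wavelengths and so selects $\phi=0$.
The exact value at the same order in $U$ is $Y(0)=0$.

The infinite stack provides an upper bound for all $N$. A Fourier
transform in the layer index, as in Ref.~\cite{callegari}, gives the
eigenvalues ${\rm Re}[(a+ib)^2(1+\rho e^{ik})/(1-\rho e^{ik})]$. The
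fraction traces a circle with center $\coth\kappa$ and radius
$1/\sinh\kappa$. Since $\lambda_N$ cannot decrease with $N$,
\begin{multline}
  \Gamma_N\le\Gamma_\infty=(1-3a^2)X
  +a^2\Big[q\coth\frac\kappa2-Y\Big]\\
  -b^2\Big[q\tanh\frac\kappa2-Y\Big].
\label{eq:infinite}
\end{multline}
Thus the infinite stack also prefers $\phi=\pi/2$ at each $q$. At
$\theta=\pi/2$, Eqs.~\eqref{eq:Xbound} and \eqref{eq:Ybound} show that
every stack collapses, with $q_c=0$ and $U_c=3\pi/8$.

Finite stacks with $N\ge3$ behave differently from both $N=2$ and
$N=\infty$. To see why, write $M=(a^2-b^2)K+2iabK'$, with
$K_{jl}=\rho^{|j-l|}$ and $K'_{jl}={\rm sgn}(j-l)K_{jl}$. For small
$a$ and $\kappa$, the term $-b^2K$ forces the modulations $\delta n_j$
to sum to zero. The term linear in $a$ can then lower the energy only
if their phase winds through the stack. This is impossible in a
bilayer, where the only vector available is $(1,-1)$.

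The precise result is as follows. Fix $N\ge3$, and let
$S=\sin(\pi/N)$, $\sigma=\alpha_x/d$ and
$T=\sqrt{1+2\sigma+\sigma^2S^2}$. In the limit $a^2d\to0$,
\begin{gather}
  U_c^{-1}-\Gamma_0\simeq\frac{2a^2}{d}\,(1+\sigma S^2-ST),
  \label{eq:Uc}\\
  q_{c,x}\simeq\frac{a\,y_c}{d},\quad
  y_c^2=2S\Big(\frac{1+\sigma S^2}{T}-S\Big),\label{eq:yc}\\
  \cos\phi_c\simeq\min(1,a_*/a).\label{eq:angle}
\end{gather}
Here $a_*>0$ depends only on $N$ and $d$, and for large $d$
\begin{equation}
  a_*\simeq\frac{23N\sqrt{2S(1-S)}}{144\pi(1+S)\,d}.
\label{eq:astar}
\end{equation}
Moreover, $\phi_c$ is exactly zero when $a/a_*$ tends to a value below
one. In particular, \emph{for every $N\ge3$ and $d\ge1$, the first
instability lies along the tilt once $\theta$ is close enough to
$\pi/2$}. It precedes collapse by an amount of order $a^2$, compared
with $a^4$ for the bilayer. For large $d$, the range $a_*<a\ll
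d^{-1/2}$ contains an oblique stripe. Its two degenerate orientations
$\pm\phi_c$ break the mirror symmetry about the tilt plane.

To derive these results, we put $\delta n_j=\zeta_j-\rho\zeta_{j-1}$
with $\zeta_0=0$. This substitution exploits the tridiagonal inverse
of the Kac-Murdock-Szeg\H{o} matrix $K$~\cite{kms}. The quadratic form
of $M$ equals ${\rm Re}[(a+ib)^2\sum_j\delta
n_j^*(\zeta_j+\rho\zeta_{j-1})]$, so that of $\lambda-M$ is
\begin{multline*}
  \sum_{j=1}^N\Big\{(\lambda-\xi)|\zeta_j|^2
  +\rho^2(\lambda+\xi)|\zeta_{j-1}|^2\\
  -2\rho\,{\rm Re}[\Lambda e^{i\vartheta}\zeta_j^*\zeta_{j-1}]\Big\},
\end{multline*}
where $\Lambda e^{i\vartheta}=\lambda+2iab$. At $\lambda=\lambda_N$
this form is nonnegative and has a null vector. By the
Perron-Frobenius theorem, that vector is $\zeta_j=e^{ij\vartheta}P_j$
with $P_1,\dots,P_N>0$, which also fixes the interlayer phase shifts.

The first $N-1$ rows give the Chebyshev polynomials $P_j=\sin
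jk/\sin k$ in $c=\cos k$, where
$2c\rho\Lambda=\lambda-\xi+\rho^2(\lambda+\xi)$. Positivity requires
$c>C\equiv\cos(\pi/N)$. The last row reads
$(\lambda-\xi)P_N=\rho\Lambda P_{N-1}$. Inserting it into the identity
$P_N^2-2cP_NP_{N-1}+P_{N-1}^2=1$ gives $P_N=\Lambda/(a^2+b^2)$. In
terms of
\begin{equation*}
  \mu=\frac{\kappa\lambda_N}{a^2},\quad
  y=\frac{\kappa b}{a}=q_xd\tan\theta,\quad r=\sqrt{\mu^2+4y^2},
\end{equation*}
we have therefore obtained the exact equations
\begin{align}
  \mu\cosh\kappa+(y^2-\kappa^2)\frac{\sinh\kappa}{\kappa}&=c\,r,
  \nonumber\\
  P_N(c)&=\frac{\kappa r}{\kappa^2+y^2}.
\label{eq:secular}
\end{align}

Now let $a^2d\to0$. At its maximum $\Gamma_N\ge\Gamma_0$, so
Eqs.~\eqref{eq:Xbound} and \eqref{eq:infinite} imply
\begin{multline*}
  (1-3a^2)\frac{q^2}{864}+b^2\Big[q\tanh\frac\kappa2-Y\Big]\\
  \le a^2\Big[\frac2d+q+O(q^2)\Big].
\end{multline*}
Hence $q^2=O(a^2/d)$ and $\kappa\to0$. Because $4/3\pi<1/2$, the
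bracket on the left then exceeds a constant times $dq^2$, and so $y$
is bounded. In this region Eq.~\eqref{eq:small} gives
\begin{equation}
  \Gamma_N-\Gamma_0=\frac{a^2}{d}\,[\mu-\sigma y^2+o(1)]
  -\alpha_yq_y^2 .
\label{eq:scaling}
\end{equation}
Comparison with $N=2$ shows that $\mu\ge-y^2$, and positivity of $K$
shows that $\mu\le N(\kappa+2y)$. For $y$ bounded away from zero,
Eq.~\eqref{eq:secular} thus gives $c\to C$ uniformly, and in the limit
$\mu+y^2=Cr$. Eliminating $y$, we find
\begin{equation*}
  \mu=2-\sqrt{4S^2+(r-2C)^2},
\end{equation*}
and $y^2=Cr-\mu$ increases from zero with $r\ge0$.

The combination $\mu-\sigma y^2=(1+\sigma)\mu-\sigma Cr$ is strictly
concave in $r$. It vanishes at $r=0$, where its slope is $C$, and this
slope is positive precisely when $N\ge3$. It then has a unique
positive maximum, equal to $2(1+\sigma S^2-ST)$, and $y_c^2$ is minus
the derivative of this value with respect to $\sigma$. Small $y$
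cannot compete, since $\mu\le N(\kappa+2y)$. This proves
Eqs.~\eqref{eq:Uc} and \eqref{eq:yc}.

To find the direction, we vary $q\ge q_x$ at fixed $q_x$. By the
implicit function theorem, Eq.~\eqref{eq:secular} defines $\mu$
smoothly near $(\kappa,y)=(0,y_c)$. Using $P_N'(C)=N/S^2$, we find
there
\begin{equation*}
  \mu_1\equiv\frac{\partial\mu}{\partial\kappa}
  =\frac{r^2S^2}{Ny_c^2(1-C\mu/r)}>0 .
\end{equation*}
The differentiated form of Eq.~\eqref{eq:small} now gives
$\partial_q\Gamma_N=a^2[\mu_1+o(1)]-q[2\alpha_y+o(1)]$. The maximum
lies at $q\simeq a^2\mu_1/2\alpha_y$ if this exceeds $q_x$, and at the
end point $q=q_x$ otherwise. This proves Eq.~\eqref{eq:angle} and the
exact locking, with $a_*=2\alpha_yy_c/\mu_1d$. For $\sigma\to0$ we
have $r=2C$, $\mu=2(1-S)$, $y_c^2=2S(1-S)$ and $\mu_1=2(1+S)/N$, which
yields Eq.~\eqref{eq:astar}.

The wave vector turns through a full right angle as the tilt is
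reduced. Indeed, for any $N$ and $d\ge2$, we have $\phi_c=\pi/2$ at
the magic angle $a^2=1/3$. To show this, note that $\Gamma_N\ge4a^2/3$
at $q=2$, $b=0$. If $\rho\ge1/4$, then $q\le\ln2$, and we show below
that $Y>-0.02$ in this range. Equation~\eqref{eq:infinite} then gives
$\Gamma_N<a^2(\frac53\ln2+0.02)<4a^2/3$, so the maximum must have
$\rho<1/4$. There the largest eigenvalue $\nu$ of $K-1$ obeys
$\nu\le2\rho/(1-\rho)<2/3$. Replacing the off-diagonal elements of $M$
by their moduli gives $\lambda_N\le\xi+(a^2+b^2)\nu$, with equality at
$b=0$. A nonzero $b$ thus lowers $\Gamma_N$ by at least
$b^2[q(1-\nu)-Y]>0$.

It remains to prove the three properties of the kernel. We will use
$\langle Q\rangle=q/3$, together with the fact that $Q^2$, $1-R_t^2$,
$1-R_u^2$ and $1-R_{u+t}^2$ all have mean $q^2/6$. We also have
\begin{equation*}
  \ell_u^2=(R_{u+t}+R_u)^2\sin^2\tfrac\psi2
  +(R_{u+t}-R_u)^2\cos^2\tfrac\psi2 .
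\end{equation*}
The function $R_u$ is convex and symmetric about $u=1/2$. Hence
$R_{u+t}+R_u$ and $|R_{u+t}-R_u|$ are both largest at the end points
$u=0$ and $u=1-t$, and
\begin{equation}
  \ell_u\le\ell_0 .
\label{eq:order}
\end{equation}

For Eq.~\eqref{eq:small}, we write $w=w_0\ell+\Delta$, where
$\Delta\simeq w_1Q^2/\ell$ for $\ell\gg Q$. The pair $(w_0,w_1)$ is
$(\frac12,-\frac1{16})$ for $g$ and $(0,\frac38)$ for $h$. Since
$\partial\ell_u/\partial(q^2)$ is uniformly bounded at small $q$, we
may differentiate under the average to obtain
\begin{equation*}
  \mathcal E[\ell]=\frac4\pi\Big(1-\frac{q^2}{12}\Big)
  +\frac{4}{3\pi}\Big(1+\frac{q^2}{24}\Big)+o(q^2).
\end{equation*}
By Eq.~\eqref{eq:gh}, $\int_0^\infty
d\ell\,|\partial_\ell\Delta|=O(Q)$ and $\int_0^\infty
d\ell\,|\partial_\ell\partial_Q\Delta|=O(1)$. Moreover,
$\ell_u=2\sin\frac\psi2+O(q^2)$ uniformly. Replacing $\ell_u$ and
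$\ell_0$ by $2\sin\frac\psi2$, and $R_t$ by 1, therefore changes
$\mathcal E[\Delta]$ by $O(q^3)$ and its derivative by $O(q^2)$. By
dominated convergence, what remains is $w_1\langle
Q^2\sin\frac\psi2\rangle+o(q^2)=w_1q^2/3\pi+o(q^2)$, and likewise for
the derivative. Adding the two parts gives Eq.~\eqref{eq:small}.

For Eq.~\eqref{eq:Ybound}, we need
\begin{equation*}
  0\le h\le\min(Q,Q^2/\ell),\qquad -1\le\partial_\ell h\le0 .
\end{equation*}
For $\ell\le Q$ these hold because $h(Q,0)=Q$, while $-\partial_\ell
h=\frac32\epsilon F(\frac32,-\frac12;2;\epsilon^2)$ lies between 0 and
$\frac32\epsilon(1-\frac38\epsilon^2)<1$. They extend to $\ell\ge Q$,
where $h$ is a series in $1/\ell$ with positive coefficients. As
$\ell_0$ increases with $\psi$, the $\psi$ average of
$\cos\psi\,h(Q,\ell_0)$ is nonnegative. Dropping it from
Eq.~\eqref{eq:kernel} gives $Y\le\langle Q\rangle=q/3$. If we instead
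replace $1/R_t$ by 1 and use Eq.~\eqref{eq:order} and
$\ell_0\ge\sin\frac\psi2$, we get
\begin{equation*}
  Y\le\langle\ell_0-\ell_u\rangle
  +\langle2Q^2\sin\tfrac\psi2\rangle\le\frac{4q^2}{3\pi}.
\end{equation*}
The last step uses $\ell_u\ge(R_u^2+R_{u+t}^2)\sin\frac\psi2$ and
$\langle\ell_0\rangle_\psi=F(-\frac12,-\frac12;1;R_t^2)\le4/\pi$. The
remaining inequalities in Eq.~\eqref{eq:Ybound} follow from $d\ge1$,
$\tanh(\pi/8)>1/3$, the concavity of $\tanh$, and
$\tanh\frac\kappa2=(1-\rho)/(1+\rho)$. Equation~\eqref{eq:order} also
gives $Y\ge\langle(1-R_t^{-1})h(Q,\ell_0)\rangle
\ge(1-R_{1/2}^{-1})q/3$, which exceeds $-0.02$ for $q\le\ln2$.

For Eq.~\eqref{eq:Xbound}, we note from Eq.~\eqref{eq:gh} that $g$
increases with $\ell$, and that
\begin{equation}
  0\le g\le\ell/2,\qquad\partial_\ell(\ell g)\le10\ell/9 .
\label{eq:gbounds}
\end{equation}
To check the last bound for $\ell\le Q$, we drop negative terms of the
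series to obtain
\begin{equation*}
  \frac{\partial_\ell(\ell g)}{\ell}\le\frac{3\epsilon}2
  -\frac{5\epsilon^3}{16}-\frac{7\epsilon^5}{128}
  -\frac{45\epsilon^7}{2048}.
\end{equation*}
This polynomial increases on $[0,1]$ to a value below $10/9$. For
$\ell\ge Q$ the left side has nonnegative coefficients in $\epsilon$,
so it is largest at $\ell=Q$. Equation~\eqref{eq:order} now gives
$X\le\langle Z\rangle$, where, with $R=R_t$,
\begin{equation*}
  Z=\Big\langle\Big(1-\frac{\cos\psi}{R}\Big)g\Big\rangle_\psi
  =\Big\langle g+\frac{\sin^2\psi}{\ell_0}\,
  \partial_\ell g\Big\rangle_\psi
\end{equation*}
and $g=g(Q,\ell_0)$. The second form follows by parts. Replacing $g$
by $\ell/2$ gives a series with positive coefficients,
\begin{equation*}
  Z_0=\tfrac34F(-\tfrac12,-\tfrac12;2;R^2)
  \le\frac{8}{3\pi}-\frac{3}{32}(1-R^2).
\end{equation*}

We bound $Z-Z_0$ in two ranges. For $R\le3/5$, we write the second
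integrand as $(1-z)g+z\,\partial_\ell(\ell g)$, with
$z=\sin^2\psi/\ell_0^2\le1$. Then Eq.~\eqref{eq:gbounds} gives
\begin{equation*}
  Z-Z_0\le\tfrac19\langle z\ell_0\rangle_\psi
  =\tfrac1{18}F(\tfrac12,-\tfrac12;2;R^2)\le\tfrac1{18}.
\end{equation*}
For $R=\cos\psi_0\ge3/5$, we use the first form. Its weight is
negative only for $\psi<\psi_0$, where $\ell_0\le\sin\psi_0$, and so
\begin{equation*}
  \frac{Z-Z_0}{1-R^2}\le
  \frac{\tan\psi_0-\psi_0}{2\pi\sin\psi_0}<0.081 .
\end{equation*}
The middle expression increases with $\psi_0$ and has been evaluated
at $R=3/5$. In both ranges $Z-Z_0\le\frac{25}{288}(1-R^2)$. Hence
$Z\le8/3\pi-(1-R^2)/144$, and averaging over $t$ proves
Eq.~\eqref{eq:Xbound}.

The instabilities occur at $U$ of order one or larger, so keeping only
first-order exchange is an approximation, as it is in
Ref.~\cite{callegari}. It omits pairing and the strong repulsive
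correlations that matter at small tilt~\cite{parish}. We have not
treated $q>2k_F$, where the ideal response falls steeply and the
deformation of the Fermi surface must be resummed. Nor can linear
response decide whether the modulated state survives at finite
amplitude~\cite{blockbruun}. Part of the bilayer result is less
sensitive to the approximation. Suppose that the fully correlated
intralayer kernel tends to its compressibility value with corrections
$o(q)$, and that interlayer local fields are negligible. At $q\sim1/d$
and large $d$, the direct term $-b^2q(1-\rho)$ in
Eq.~\eqref{eq:bilayer} then dominates the anisotropy. Under these
assumptions, the $\phi=0$ stripe with $q_c\sim1/d$ of
Ref.~\cite{marchetti} is excluded at any coupling.

The simplest experimental test is a bilayer of polar molecules with
$k_Fd=2$, which corresponds to $d=500$~nm at a density of
$1.3\times10^8$~cm$^{-2}$~\cite{marchetti}. On approaching the
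instability, we predict that the static response grows fastest
perpendicular to the tilt, with the two layers in phase. The stripe
along the tilt is more demanding. Equation~\eqref{eq:astar} gives
$a_*\simeq0.04/k_Fd$ for $N=3$ and $0.25/k_Fd$ for $N=10$, and the
period is about $100d$ for $N=10$ and $\cos\theta=0.1$. It should
therefore be sought in wide clouds with many layers.

\end{document}
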